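\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\topdeg}{topdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}

\title[Vector Coinvariants of Reflection Groups]{The Top Degree of Vector Coinvariants of Reflection Groups, Applications to Noether Numbers}
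\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a complex reflection group with $N$ reflections we prove that the coinvariant algebra of any number of copies of the reflection representation has top degree exactly $N$, provided no irreducible factor belongs to a list of eleven exceptional groups. This covers the entire family $G(r,p,n)$ and every irreducible finite Coxeter group except $E_7$ and $E_8$. For these two groups we prove the statement for two copies. This answers a problem of Kohls and Sezer for all but finitely many irreducible reflection groups. The bound already holds modulo the polarizations of the basic invariants, and it persists when anticommuting copies are added. Finally, we show that the Noether number has no such stability: for $D_n$ it is $2n-2$ on one copy, but at least $(\frac12-o(1))\,n\log_2 n$ on sufficiently many.
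\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $V$ is a complex vector space of dimension $n$, $S=\CC[V]$, and $R_m=\CC[V^m]$ is the ring of polynomials in $m\geq 1$ vector variables. A finite group $G\subseteq \GL(V)$ acts diagonally on $V^m$. Its algebra of \emph{vector coinvariants} is
\[
\CC[V^m]_G=R_m/\big((R_m)^G_+\big),
\]
the quotient by the ideal generated by the invariants of positive degree. This graded algebra is finite dimensional. Its \emph{top degree} is the largest degree of a minimal homogeneous generator of $R_m$ as a module over the invariants.

Suppose $W\subseteq\GL(V)$ is generated by complex reflections. Then $S^W$ is a polynomial ring on basic invariants $f_1,\dots,f_n$ of degrees $d_1\leq\dots\leq d_n$. Setting $J_W=(f_1,\dots,f_n)\subseteq S$, the algebra $\CC[V]_W=S/J_W$ is a complete intersection of top degree
\[
N=\sum_k(d_k-1),
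\]
which is the number of reflections in $W$. For $m\geq2$ this structure disappears. The case $m=2$ is that of Haiman's diagonal coinvariants \cite{Haiman}; see \cite{Bergeron} for general $m$. Kohls and Sezer asked whether the top degree survives nonetheless (Section 4 of \cite{KohlsSezer}, where the question is posed for all non-modular representations):

\begin{problem}[Kohls--Sezer]\label{prob-KS}
Decide whether
\begin{equation}\label{eqn-KS}
\topdeg \CC[V^m]_G=\topdeg\CC[V]_G\quad\text{for all } m\geq 1,
\end{equation}
and find classes of groups and representations for which this holds.
\end{problem}

We consider reflection groups. Call $W$ \emph{admissible} if, in the Shephard--Todd notation, none of its irreducible factors is among
\begin{equation}\label{eqn-exceptions}
G_{24},\ G_{25},\ G_{26},\ G_{27},\ G_{29},\ G_{31},\ G_{32},\ G_{33},\ G_{34},\ E_7,\ E_8.
\end{equation}
So the irreducible admissible groups are: the symmetric groups; the irreducible $G(r,p,n)$; the nineteen exceptional groups of rank two; the Coxeter groups $H_3$, $F_4$, $H_4$, $E_6$. Write $P_m(J_W)\subseteq R_m$ for the ideal generated by the polarizations of $f_1,\dots,f_n$. Our main result is:

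\begin{theorem}[Top Degree Theorem]\label{thm-main}
Let $W$ be an admissible reflection group with $N$ reflections. Then for every $m\geq1$,
\[
\topdeg \CC[V^m]_W=\topdeg R_m/P_m(J_W)=N.
\]
In particular \eqref{eqn-KS} holds for $W$.
\end{theorem}

For the classical diagonal coinvariants no Coxeter group needs to be excluded:

\begin{theorem}\label{thm-two}
For every finite Coxeter group $W$ with $N$ reflections,
\[
\topdeg \CC[V^2]_W=\topdeg R_2/P_2(J_W)=N.
\]
\end{theorem}

\noindent We do not settle the remaining cases, which are the nine non-real groups of \eqref{eqn-exceptions} for $m\geq2$, and $E_7$, $E_8$ for $m\geq 3$.

The closest earlier results are: the case of $G(r,1,n)$, which includes types $A$ and $B$, cf.\ Lemma 3.1 of Domokos \cite{Domokos}; the theorem of Kohls and Sezer that \eqref{eqn-KS} holds when the lexicographic initial ideal of $(S^G_+)$ is generated by pure powers of the variables. The latter works because polarizing a pure power $x^a$ produces every monomial of degree $a$ in the copies of $x$. Polarizing a monomial in several variables produces far less. Such monomials are unavoidable, in the natural coordinates, for $G(r,p,n)$ with $p>1$ and $n\geq 2$. A second difficulty is that polarizations need not generate the vector invariants, already for $D_4$, cf.\ \cite{Wallach}, \cite{Hunziker}.

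Our approach replaces the algebras $R_m/P_m(J)$, for all $m$ at once, by spaces of tensors annihilated by a homogeneous ideal $J\subseteq S$. Let $\tau(J)$ be the supremum of the orders of such nonzero tensors. Given a coordinate $y$, we attach to $J$ an increasing chain of ideals $J[0]\subseteq J[1]\subseteq\cdots$ in the other $n-1$ variables. In Theorem \ref{thm-slice} we prove
\begin{equation}\label{eqn-intro-slice}
\tau(J)\leq \sup_{a\geq0}\ \big(a+\tau(J[a])\big).
\end{equation}
The point is that, on the part of a tensor with the largest number $a$ of slots in the $y$-direction, a relation $y^jg+\cdots$ can be divided by $y^j$ as soon as its \emph{total} degree is at most $a$. This comes from the full rank of inclusion matrices of subsets. For $G(r,p,n)$ and $E_6$, iterating \eqref{eqn-intro-slice} loses nothing. The groups of small rank, and Theorem \ref{thm-two}, are handled with the strong Lefschetz property.

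\vspace{5mm}

We finish with applications to degree bounds. Let $\beta(G,V^m)$ be the Noether number, that is, the largest degree of a minimal homogeneous algebra generator of $R_m^G$. Theorem \ref{thm-main} gives $\beta(G,V^m)\leq N+1$ for every subgroup $G$ of an admissible $W$. It also has a version with anticommuting variables (Corollary \ref{cor-super}). In types $A$ and $B$ the Noether number does not depend on $m$, since polarizations generate the vector invariants. In type $D$ the top degree is stable, but the Noether number grows by an unbounded factor:

\begin{theorem}\label{thm-noether}
For the Weyl group $D_n$, whose Noether number on one copy is $2n-2$, we have
\[
\big(\tfrac12-o(1)\big)\,n\log_2n\ \leq\ \sup_m\beta(D_n,V^m)\ \leq\ n^2-n+1.
\]
If $n\geq 2$ is a power of two, the supremum is at least $\frac n2(\log_2n+1)$.
\end{theorem}

The paper is arranged as follows. Section 2 concerns arbitrary homogeneous ideals: it translates the problem into one about tensors (subsection 2.1), proves \eqref{eqn-intro-slice} (subsection 2.2), and treats two-rowed tensors (subsection 2.3). Section 3 proves Theorems \ref{thm-main} and \ref{thm-two}. Section 4 contains the applications.

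\section{Polarized Ideals and Harmonic Tensors}

In this section $J\subseteq S$ is any homogeneous ideal, and no finite subgroup of $\GL(V)$ is involved.

\subsection{Notation and Background} \text{ }

We write $\mm=S_+$ and $[d]=\{1,\dots,d\}$, and $\mathfrak S_d$ denotes the symmetric group. The \emph{polarizations} of $f\in S$ are the coefficients of $f(t_1v_1+\dots+t_mv_m)$ as a polynomial in $t_1,\dots,t_m$. The ideal $P_m(J)\subseteq R_m$ is generated by the polarizations of the elements of $J$, or equivalently by those of any generating set of $J$.

\begin{define}
Let $f\in S$ be homogeneous and let $I\subseteq[d]$ have cardinality $\deg f$. Denote by $f_I$ the coefficient of $\prod_{s\in I}t_s$ in $f(\sum_{s\in I}t_sv_s)$. This is a symmetric multilinear form in $(v_s)_{s\in I}$. Applying it to the slots indexed by $I$ gives a contraction
\[
f_I:V^{\otimes[d]}\longrightarrow V^{\otimes([d]\setminus I)}.
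\]
The \emph{$J$-harmonic tensors} of order $d$ are
\[
\HH_d(J)=\{T\in V^{\otimes[d]}\mid f_I(T)=0\text{ for all homogeneous }f\in J\text{ and all }I\}.
\]
We set $\tau(J)=\sup\{d\mid \HH_d(J)\neq0\}$. In particular $\tau((1))=-\infty$.
\end{define}

The definition gives the product rule
\begin{equation}\label{eqn-product}
(fg)_I=\sum_{K\subseteq I,\ |K|=\deg f}f_K\,g_{I\setminus K}.
\end{equation}
So harmonicity can be tested on generators of $J$. Also, $J\subseteq J'$ implies $\tau(J')\leq\tau(J)$. The space $\HH_d(J)$ is a representation of $\mathfrak S_d$. We say that a partition $\lambda$ of $d$ \emph{occurs for $J$} when its Specht module is a constituent of $\HH_d(J)$. By Schur--Weyl duality such a $\lambda$ has at most $n$ rows.

\begin{lemma}\label{lemma-schurweyl}
Let $E=\CC^m$. There is a $\GL(E)$-equivariant isomorphism
\[
\big(R_m/P_m(J)\big)_d\simeq \big(\HH_d(J)^*\otimes E^{\otimes d}\big)_{\mathfrak S_d}.
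\]
Consequently, a partition $\lambda$ with at most $m$ rows occurs for $J$ if and only if the Schur module $\mathbb S_\lambda E$ is a constituent of $R_m/P_m(J)$. Moreover $\tau(J)=\sup_m\topdeg R_m/P_m(J)$.
\end{lemma}

\begin{proof}
We have $R_m=\Sym(V^*\otimes E)$, so $(R_m)_d=(V^{*\otimes d}\otimes E^{\otimes d})_{\mathfrak S_d}$. Put
\begin{equation}\label{eqn-Kd}
\mathcal K_d=\sum_{f\in J,\ I} f_I\otimes V^{*\otimes([d]\setminus I)},
\end{equation}
so that $V^{*\otimes d}/\mathcal K_d=\HH_d(J)^*$. The polarizations of a form $f$ of degree $i$ span the image of $f_{[i]}\otimes E^{\otimes i}$ in $(R_m)_i$. Hence $P_m(J)_d$ is the image of $\mathcal K_d\otimes E^{\otimes d}$, which gives the isomorphism. The other claims follow from Schur--Weyl duality.
\end{proof}

\begin{example}
In general $\tau(J)$ exceeds the top degree of $S/J$. For $J=\mm^2$ the harmonic tensors are the alternating ones. So $\tau(J)=n$, while $\topdeg S/J=1$.
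\end{example}

\subsection{Removing a Variable} \text{ }

\begin{convention}\label{conv-y}
Fix coordinates $x_1,\dots,x_{n-1},y$ on $V$. Put $V'=\ker y$ and $S'=\CC[x_1,\dots,x_{n-1}]=\CC[V']$. Let $v\in V$ satisfy $y(v)=1$ and $x_i(v)=0$ for all $i$.
\end{convention}

\begin{define}\label{def-slice}
For $a\geq0$, the \emph{$a$-th slice} $J[a]\subseteq S'$ is the ideal generated by the homogeneous $g\in S'$ for which there is a homogeneous element
\[
f=y^jg+y^{j+1}h\in J,\qquad h\in S,
\]
such that $j=0$ or $\deg f\leq a$.
\end{define}

Thus $J[0]$ is the restriction of $J$ to $V'$, and $J[a]\subseteq J[a+1]$. If $y^a\in J$, then $J[a]=(1)$. Filtrations of this general kind underlie the central simple modules of Harima and Watanabe \cite{HarimaWatanabe}.

We require the theorem of Gottlieb \cite{Gottlieb} and Kantor \cite{Kantor} on the rank of inclusion matrices, in the following form.

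\begin{lemma}[Gottlieb, Kantor]\label{lemma-inclusion}
Let $U$ be a finite set and let $0\leq i\leq l$ satisfy $i+l\leq|U|$. Let $\gamma$ be a function from the $i$-element subsets of $U$ to a complex vector space. If $\sum_{K\subseteq I}\gamma(K)=0$ for every $l$-element subset $I\subseteq U$, then $\gamma=0$.
\end{lemma}

\begin{theorem}\label{thm-slice}
For every homogeneous ideal $J\subseteq S$,
\[
\tau(J)\leq\sup_{a\geq0}\ \big(a+\tau(J[a])\big).
\]
\end{theorem}

\begin{proof}
Let $0\neq T\in\HH_d(J)$. Using $V=\CC v\oplus V'$, write
\[
T=\sum_{Y\subseteq[d]}v^{\otimes Y}\otimes T_Y,\qquad T_Y\in V'^{\otimes([d]\setminus Y)}.
\]
Let $a$ be the largest cardinality of a set $Y$ with $T_Y\neq0$. It suffices to show that $T_Y$ is $J[a]$-harmonic whenever $|Y|=a$, since then $d-a\leq\tau(J[a])$. So fix $f=y^jg+y^{j+1}h$ as in Definition \ref{def-slice} and put $i=\deg g$. Note that $j\leq a$.

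\emph{Step 1}: The relation imposed by $f$.

Let $I,B\subseteq[d]$ be disjoint, with $|I|=i+j$ and $|B|=a-j$. We extract from the equation $f_I(T)=0$ the component having $v$ in exactly the slots of $B$.

By \eqref{eqn-product}, each term of $(y^{j+1}h)_I$ applies $y$ to $j+1$ slots of $I$. Since $y$ kills $V'$, its contribution involves only those $T_Y$ with $|Y|\geq|B|+j+1=a+1$. These vanish. On the other hand,
\[
(y^jg)_I=j!\sum_{K\subseteq I,\ |K|=i}g_K\, y^{\otimes(I\setminus K)},
\]
and $g_K$ kills every tensor having $v$ in a slot of $K$. Therefore
\begin{equation}\label{eqn-relation}
\sum_{K\subseteq I,\ |K|=i}g_K\big(T_{B\cup(I\setminus K)}\big)=0.
\end{equation}

\emph{Step 2}: Separating the terms.

Let $Y_0,K_0\subseteq[d]$ be disjoint, with $|Y_0|=a$ and $|K_0|=i$. We must show that $g_{K_0}(T_{Y_0})=0$. If $j=0$, this is \eqref{eqn-relation} for $I=K_0$ and $B=Y_0$.

Otherwise $i+j\leq a$. Put $U=Y_0\cup K_0$, and for each $i$-element subset $K\subseteq U$ define
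\[
\gamma(K)=g_K(T_{U\setminus K})\in V'^{\otimes([d]\setminus U)}.
\]
For any $I\subseteq U$ with $|I|=i+j$, equation \eqref{eqn-relation} with $B=U\setminus I$ reads $\sum_{K\subseteq I}\gamma(K)=0$. Because $i+(i+j)\leq i+a=|U|$, Lemma \ref{lemma-inclusion} gives $\gamma=0$. In particular $\gamma(K_0)=0$.
\end{proof}

\begin{remark}\label{rmk-slice} \text{ }
\begin{enumerate}[label=(\alph*)]
\item The restriction $\deg f\leq a$ in Definition \ref{def-slice} is necessary. If $J=(x,y)^2$, then dropping it would give $J[a]=(1)$ for all $a$, whereas $\tau(J)=2$.
\item We apply Theorem \ref{thm-slice} as follows. Suppose $0=a_0\leq a_1\leq\dots\leq a_s$, that $J[a_s]=(1)$, and that $J[a_k]\supseteq\mathfrak q_k$ for $k<s$. Since the slices increase,
\[
\tau(J)\leq\max_{0\leq k<s}\big(a_{k+1}-1+\tau(\mathfrak q_k)\big).
\]
\end{enumerate}
\end{remark}

\subsection{Two Rows and the Strong Lefschetz Property} \text{ }

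Suppose $A=S/J$ is finite dimensional of top degree $N$. We say that $A$ has the \emph{strong Lefschetz property} if there is a linear form $\ell$ such that $\ell^{N-2i}:A_i\to A_{N-i}$ is bijective for all $i\leq N/2$. Such Lefschetz elements then form a dense open subset of $V^*$.

\begin{proposition}\label{prop-two-rows}
If $A=S/J$ has top degree $N$ and the strong Lefschetz property, then no partition $(a,b)$ with $a\geq b\geq 0$ and $a+b>N$ occurs for $J$. Hence $\topdeg R_2/P_2(J)=N$.
\end{proposition}

\begin{proof}
The case $b=0$ is Lemma \ref{lemma-schurweyl} for $m=1$. So assume $b\geq1$ and $n\geq2$. By Cauchy's formula, $R_2=\bigoplus_\lambda\mathbb S_\lambda V^*\otimes\mathbb S_\lambda\CC^2$. Let $\Pi$ be the projection onto the summand with $\lambda=(a,b)$. It commutes with $\GL(V)\times\GL_2$. It also preserves $P_2(J)$, since this ideal is $\GL_2$-stable. By Lemma \ref{lemma-schurweyl} we must show that the image of $\Pi$ lies in $P_2(J)$.

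Choose any basis $x_1,\dots,x_n$ of $V^*$ such that $x_1$ is a Lefschetz element. Write $x_i$ and $\tilde x_i$ for the coordinates on the two copies of $V$. We claim that
\[
A_a=x_1^{a-b+1}A_{b-1}.
\]
This is trivial if $a>N$. Otherwise $a>N/2$ and $N-a\leq b-1$, so it follows from $A_a=x_1^{2a-N}A_{N-a}$.

Therefore $x_1^{a-b}x_2^b-x_1^{a-b+1}h\in J$ for some $h\in S_{b-1}$, and so
\[
x_1^{a-b}x_2^b\tilde x_1^b-x_1^{a-b+1}h\,\tilde x_1^b\in P_2(J).
\]
Each monomial of the second term has degree at least $a+1$ in $(x_1,\tilde x_1)$. No weight of $\mathbb S_{(a,b)}V^*$ has an entry exceeding $a$, so $\Pi$ kills this term.

The first term has weight $(a,b)$ for both $\GL(V)$ and $\GL_2$. Hence $\Pi$ sends it to a multiple of the highest weight vector
\[
\phi=x_1^{a-b}(x_1\tilde x_2-x_2\tilde x_1)^b.
\]
The multiple is nonzero. Indeed, for the standard $U(n)\times U(2)$-invariant Hermitian form on $R_2$, distinct monomials are orthogonal and $\Pi$ is an orthogonal projection, while $x_1^{a-b}x_2^b\tilde x_1^b$ appears in $\phi$.

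Thus $\phi\in P_2(J)$. This holds for a dense open set of bases of $V^*$, so the resulting vectors $\phi$ span all the $\GL_2$-highest weight vectors in the image of $\Pi$. As $P_2(J)$ is $\GL_2$-stable, it contains this image.
\end{proof}

\begin{corollary}\label{cor-binary}
If $n=2$ and $J$ is generated by a regular sequence of degrees $d_1,d_2$, then $\tau(J)=d_1+d_2-2$.
\end{corollary}

\begin{proof}
For a finite dimensional graded quotient of $\CC[x_1,x_2]$, multiplication by each power of a general linear form has maximal rank in each degree (Proposition 4.4 of \cite{HMNW}). A complete intersection has a symmetric Hilbert function, so $S/J$ has the strong Lefschetz property. Only partitions with at most two rows can occur for $J$. Now use Proposition \ref{prop-two-rows}.
\end{proof}

\section{The Top Degree Theorem}

We refer to \cite{LehrerTaylor} for the classification of reflection groups and their invariants. Polarizations of invariants are invariant. This, together with restriction to the first copy of $V$, gives graded surjections
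\begin{equation}\label{eqn-surjections}
R_m/P_m(J_W)\twoheadrightarrow\CC[V^m]_W\twoheadrightarrow\CC[V]_W.
\end{equation}
The last algebra has top degree $N$. So by Lemma \ref{lemma-schurweyl}, Theorem \ref{thm-main} amounts to the inequality $\tau(J_W)\leq N$. We prove it for each irreducible admissible group in turn.

\subsection{The Infinite Family} \text{ }

Fix $r\geq1$. Let $\sigma_k$ be the $k$-th elementary symmetric function of $x_1^r,\dots,x_n^r$. For any integer $1\leq e\leq r$, set
\[
J_n(e)=\big(\sigma_1,\dots,\sigma_{n-1},(x_1\cdots x_n)^e\big),\qquad N_n(e)=r\binom n2+n(e-1).
\]
When $e=r/p$, these are the ideal $J_W$ and the number of reflections of $W=G(r,p,n)$.

\begin{proposition}\label{prop-family}
For all $n\geq1$ and $1\leq e\leq r$ we have $\tau(J_n(e))\leq N_n(e)$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $e$ simultaneously. For $n=1$ it is clear that $\tau((x_1^e))=e-1$.

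Let $n\geq2$, $J=J_n(e)$, and $y=x_n$. Write $\sigma_k'$ for the elementary symmetric functions of $x_1^r,\dots,x_{n-1}^r$. Since $\sigma'_{n-1}=(x_1\cdots x_{n-1})^r$, restricting $\sigma_1,\dots,\sigma_{n-1}$ to $y=0$ gives
\[
J[0]\supseteq J_{n-1}(r).
\]
The generator $y^e(x_1\cdots x_{n-1})^e$ has degree $ne$, so
\[
J[ne]\supseteq J_{n-1}(e).
\]
From $\sigma_k=\sigma_k'+y^r\sigma_{k-1}'$ we get $\sigma_{n-1}'\equiv(-y^r)^{n-1}$ modulo $J$. Moreover $y^e\sigma_{n-1}'$ is divisible by $(x_1\cdots x_n)^e$, because $e\leq r$. Hence $y^{r(n-1)+e}\in J$, and
\[
J[r(n-1)+e]=(1).
\]
By Remark \ref{rmk-slice}(b) and the inductive hypothesis, $\tau(J)$ is at most the larger of
\[
ne-1+N_{n-1}(r)\qquad\text{and}\qquad r(n-1)+e-1+N_{n-1}(e).
\]
Both numbers equal $N_n(e)$.
\end{proof}

\subsection{Coxeter Groups of Small Rank} \text{ }

The coinvariant algebra $S/J_W$ of every finite Coxeter group has the strong Lefschetz property. For Weyl groups this is the hard Lefschetz theorem for flag varieties, cf.\ \cite{Stanley}. For the other groups see \cite{MaenoNumataWachi}, \cite{NumataWachi}.

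\begin{proof}[Proof of Theorem \ref{thm-two}]
Combine Proposition \ref{prop-two-rows} with \eqref{eqn-surjections}.
\end{proof}

In rank at most four, the invariant quadratic form leaves very few further partitions to consider.

\begin{proposition}\label{prop-small}
If $W$ is $H_3$, $F_4$, or $H_4$, then $\tau(J_W)\leq N$.
\end{proposition}

\begin{proof}
Put $J=J_W$ and $A=S/J$. Choose coordinates in which $f_1=q=\sum x_i^2$. Suppose that a partition $\lambda$ of some $d>N$ occurs for $J$.

\emph{Step 1}: Reduction to one shape.

By Proposition \ref{prop-two-rows}, $\lambda$ has at least three rows. Harmonic tensors are traceless with respect to $q$. A theorem of Weyl says that a traceless tensor of symmetry type $\lambda$ vanishes unless the first two columns of $\lambda$ have at most $n$ boxes in total (Theorem 5.7.A of \cite{Weyl}). Since $d>N>4$, we conclude that $n=4$ and $\lambda=(d-2,1,1)$. So $W$ is $F_4$, with degrees $2,6,8,12$, or $H_4$, with degrees $2,12,20,30$.

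\emph{Step 2}: A functional on $A_{d-2}$.

By Pieri's rule there is a nonzero $T\in\HH_d(J)$ that is symmetric in its first $d-3$ slots and alternating in its last three. Let $\Omega^k$ denote the polynomial $k$-forms on $V$. Then
\[
g\,dx_i\wedge dx_j\wedge dx_k\longmapsto\big(g_{[d-3]}\otimes x_i\otimes x_j\otimes x_k\big)(T)
\]
is a nonzero functional on the $3$-forms with coefficients of degree $d-3$. It kills the elements of $J\Omega^3+dJ\wedge\Omega^2$ of that degree. This follows from \eqref{eqn-product} and the identity $f_{K\cup\{s\}}=\sum_i(\partial_if)_K\,(x_i)_{\{s\}}$.

By exactness of the Koszul complex, $dq\wedge(-)$ identifies $\Omega^3/(dq\wedge\Omega^2)$ with $\mm\Omega^4\simeq\mm$. Under this identification, $J\Omega^3$ maps onto $\mm J$, and $df_2\wedge\Omega^2$ maps onto the ideal
\[
\mathfrak r=(x_i\partial_jf_2-x_j\partial_if_2\mid i<j).
\]
So we obtain a nonzero functional on $S_{d-2}$ that kills $(\mm J+\mathfrak r)_{d-2}$. As $d-2\geq N-1>d_4$, we have $(\mm J)_{d-2}=J_{d-2}$. Hence
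\begin{equation}\label{eqn-nonzero}
(A/\mathfrak rA)_{d-2}\neq0.
\end{equation}

\emph{Step 3}: The contradiction.

First, $\mathfrak rA$ is nonzero in degree $d_2$. Otherwise, since $J_{d_2}=qS_{d_2-2}\oplus\CC f_2$, the class of $f_2$ would span an $\mathfrak{so}_4$-stable line in $S_{d_2}/qS_{d_2-2}$. But this quotient is the space of spherical harmonics of degree $d_2$, which is irreducible of dimension greater than one.

By Poincar\'e duality in $A$, some monomial of degree $N-d_2\geq1$ multiplies a given nonzero element of $(\mathfrak rA)_{d_2}$ to a nonzero element of $A_N$. Omitting one variable from this monomial shows that $(\mathfrak rA)_{N-1}\neq0$. The ideal $\mathfrak rA$ is $W$-stable. Moreover $A_{N-1}$ is irreducible, being dual to $A_1=V^*$ up to a character. So $\mathfrak rA$ contains $A_{N-1}$, and therefore $A_{d-2}$. This contradicts \eqref{eqn-nonzero}.
\end{proof}

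\subsection{The Case of $E_6$} \text{ }

Slicing $J_{E_6}$ leads to a short list of ideals generated by invariants of types $B$ and $D$. We bound these first.

\begin{convention}
In $\CC[x_1,\dots,x_k]$, let $\sigma_j$ be the elementary symmetric functions of $x_1^2,\dots,x_k^2$. Put $u=\sigma_2$, $\pi=x_1\cdots x_k$, and $c=-1/12$. With $r=2$, write $\mathsf B_k=J_k(2)$ and $\mathsf D_k=J_k(1)$. By Proposition \ref{prop-family}, $\tau(\mathsf B_k)\leq k^2$ and $\tau(\mathsf D_k)\leq k(k-1)$. The subscript of an ideal always records its number of variables.
\end{convention}

\begin{lemma}\label{lemma-table}
The following bounds hold:
\[
\begin{array}{ll@{\qquad}ll}
\mathfrak a_2=(\sigma_1,u^2), & \tau\leq8; &
\mathfrak b_4=(\sigma_1,\sigma_3,\pi,u^2), & \tau\leq16;\\
\mathfrak a_3=(\sigma_1,\sigma_3,u^2), & \tau\leq13; &
\mathfrak b_5=(\sigma_1,\sigma_3,\sigma_4,\pi,u^2), & \tau\leq24;\\
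\mathfrak a_4=(\sigma_1,\sigma_3,\sigma_4,u^2), & \tau\leq20; &
\mathfrak c_4=(\sigma_1,\sigma_3,\sigma_4-cu^2,u^3), & \tau\leq24;\\
\mathfrak b_3=(\sigma_1,\pi,u^2), & \tau\leq10; &
\mathfrak c_5=(\sigma_1,\sigma_3,\sigma_4-cu^2,\pi,u^3), & \tau\leq28.
\end{array}
\]
\end{lemma}

\begin{proof}
For $\mathfrak a_2$ use Corollary \ref{cor-binary}. For the other ideals let $y=x_k$ and $z=y^2$. A prime denotes the corresponding polynomial in $x_1,\dots,x_{k-1}$. We have
\[
\sigma_j'=\sigma_j-z\sigma_{j-1}+\dots+(-z)^j,\qquad\sigma_k'=0,\qquad y\sigma_{k-1}'=\pi\pi'.
\]
Put $w=u+z^2$ and $\rho=z^4+uz^2+cu^2$. Modulo $(\sigma_1,\sigma_3)$ we get $\sigma_2'\equiv w$, $\sigma_3'\equiv-zw$, and $\sigma_4'\equiv\sigma_4+z^2w$. It follows that
\[
y^2w\in\mathfrak a_3,\quad y^4w\in\mathfrak a_4,\quad yw\in\mathfrak b_3,\quad y^3w\in\mathfrak b_4,\quad y^5w\in\mathfrak b_5,\quad\rho\in\mathfrak c_4,\quad y\rho\in\mathfrak c_5.
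\]
Three rules, valid for any homogeneous ideal $\mathfrak q$, now produce elements of the slices.
\begin{enumerate}[label=(\arabic*)]
\item If $\pi\in\mathfrak q$, then $\pi'\in\mathfrak q[k]$.
\item If $u^2,y^jw\in\mathfrak q$, then $u'\in\mathfrak q[j+4]$ and $\mathfrak q[j+8]=(1)$. The second claim uses $w(z^2-u)=z^4-u^2$.
\item If $u^3,y^j\rho\in\mathfrak q$, then $u'\in\mathfrak q[j+12]$ and $\mathfrak q[j+16]=(1)$. Indeed $c\neq1$, and modulo $u^3$,
\[
(z^2-cu)\rho\equiv z^4\big(z^2+(1-c)u\big),\qquad\big(z^4-uz^2+(1-c)u^2\big)\rho\equiv z^8.
\]
\end{enumerate}
In the table below, an entry $a:\mathfrak q$ means that the $a$-th slice contains $\mathfrak q$. The entry $0:\mathfrak a_3$ for $\mathfrak c_4$ and the entry $5:\mathfrak b_4$ for $\mathfrak c_5$ use $c\neq0$. The last column is the bound of Remark \ref{rmk-slice}(b).
\[
\begin{array}{c|llll|l}
\mathfrak a_3 & 0:\mathfrak a_2 & 6:\mathsf B_2 & 10:(1) & & \max(5+8,\ 9+4)=13\\
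\mathfrak b_3 & 0:\mathfrak a_2 & 3:\mathsf D_2 & 9:(1) & & \max(2+8,\ 8+2)=10\\
\mathfrak a_4 & 0:\mathfrak a_3 & 8:\mathsf B_3 & 12:(1) & & \max(7+13,\ 11+9)=20\\
\mathfrak b_4 & 0:\mathfrak a_3 & 4:\mathfrak b_3 & 7:\mathsf D_3 & 11:(1) & \max(3+13,\ 6+10,\ 10+6)=16\\
\mathfrak b_5 & 0:\mathfrak a_4 & 5:\mathfrak b_4 & 9:\mathsf D_4 & 13:(1) & \max(4+20,\ 8+16,\ 12+12)=24\\
\mathfrak c_4 & 0:\mathfrak a_3 & 12:\mathsf B_3 & 16:(1) & & \max(11+13,\ 15+9)=24\\
\mathfrak c_5 & 0:\mathfrak c_4 & 5:\mathfrak b_4 & 13:\mathsf D_4 & 17:(1) & \max(4+24,\ 12+16,\ 16+12)=28
\end{array}
\]
Each row uses only earlier rows and bounds already established.
\end{proof}

\begin{proposition}\label{prop-E6}
For $W=E_6$ we have $\tau(J_W)\leq36=N$.
\end{proposition}

\begin{proof}
Put $J=J_W$. Let $y$ be a minuscule fundamental weight, with stabilizer $H$ of type $D_5$. Complete $y$ to coordinates $x_1,\dots,x_5,y$ in which $H$ acts on the $x_i$ in the standard way.

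\emph{Step 1}: Consequences of hard Lefschetz.

The algebra $B=(S/J)^H$ is the cohomology ring of the Cayley plane, and $y$ is an ample class. So $y^{16-2i}:B_i\to B_{16-i}$ is bijective for $i\leq 8$, cf.\ \cite{Stanley}. The degrees of $E_6$ and $D_5$ show that $B$ has Hilbert series $(1+t^4+t^8)(1-t^9)/(1-t)$. Hence $B/yB$ has Hilbert series $1+t^4+t^8$.

Let $g\in S'$ be a homogeneous $H$-invariant of degree $i$. If $i\notin\{0,4,8\}$, its class lies in $yB$, so $g\in J[0]$. Thus
\[
\sigma_1,\ \sigma_3,\ \pi,\ u^3\in J[0].
\]
If $i\in\{0,4,8\}$, then $B_{17-i}=y^{18-2i}B_{i-1}$. So $y^{17-2i}g-y^{18-2i}h\in J$ for some $h$, and $g\in J[17-i]$. Therefore
\[
J[9]\supseteq\mathfrak b_5,\qquad J[13]\supseteq\mathsf D_5,\qquad J[17]=(1).
\]

\emph{Step 2}: The invariant of degree eight.

Restricted to $y=0$ and doubled, the $27$ weights in the orbit of $y$ are: $0$; the ten forms $\pm2x_i$; the sixteen forms $\pm x_1\pm\dots\pm x_5$ with a fixed product of signs. The even part of the sum of their exponentials is
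\[
1+2\sum_i\cosh(2x_i)+16\prod_i\cosh x_i,
\]
and its degree eight component belongs to $J[0]$.

Let $p_k=\sum_ix_i^{2k}$. Modulo $(\sigma_1,\sigma_3)$, Newton's identities give
\[
p_1\equiv p_3\equiv0,\qquad p_2\equiv-2u,\qquad p_4\equiv2u^2-4\sigma_4.
\]
Since $\log\cosh x=\frac{x^2}2-\frac{x^4}{12}+\frac{x^6}{45}-\frac{17x^8}{2520}+\cdots$, the degree eight component is congruent to
\[
\frac4{315}p_4+16\Big(\frac{p_2^2}{288}-\frac{17p_4}{2520}\Big)=\frac{p_2^2}{18}-\frac{2p_4}{21}\equiv\frac8{21}\Big(\sigma_4+\frac{u^2}{12}\Big).
\]
Together with Step 1 this shows that $J[0]\supseteq\mathfrak c_5$.

\emph{Step 3}: The bound.

By Remark \ref{rmk-slice}(b) and Lemma \ref{lemma-table},
\[
\tau(J)\leq\max(8+28,\ 12+24,\ 16+20)=36.\qedhere
\]
\end{proof}

\subsection{Assembling the Cases} \text{ }

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose $W=W_1\times W_2$ acts on $V_1\oplus V_2$. Then $R_m/P_m(J_W)$ is the tensor product of the corresponding algebras for $W_1$ and $W_2$. So top degrees add, as do numbers of reflections. A summand on which the group acts trivially contributes the algebra $\CC$. We may therefore assume that $W$ is irreducible, and we may replace a symmetric group by $G(1,1,n)$.

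The inequality $\tau(J_W)\leq N$ is then: Proposition \ref{prop-family} for $G(r,p,n)$; Corollary \ref{cor-binary} in rank two; Proposition \ref{prop-small} for $H_3$, $F_4$, $H_4$; Proposition \ref{prop-E6} for $E_6$. Conclude with Lemma \ref{lemma-schurweyl} and \eqref{eqn-surjections}.
\end{proof}

\begin{remark}
In Propositions \ref{prop-family} and \ref{prop-E6}, every proper slice contains a complete intersection of small enough top degree. This is what keeps the induction sharp. For $E_7$ and its minuscule weight, the analogue of $B/yB$ has Hilbert series $1+t^5+t^9$. It is not a complete intersection, and our argument does not go through.
\end{remark}

\section{Applications to Superspace and Noether Numbers}

\subsection{Upper Bounds} \text{ }

Since $\tau$ is defined by multilinear algebra, it does not matter whether the variables commute. Swanson and Wallach \cite{SwansonWallach} studied degree bounds for one commuting and one anticommuting copy of $V$. We can allow any number of each.

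\begin{corollary}\label{cor-super}
Let $W$ be an admissible reflection group with $N$ reflections and let $G\subseteq W$ be a subgroup. For all $m,m'\geq0$, the quotient of
\[
\mathcal R=\Sym(V^*\otimes\CC^m)\otimes{\textstyle\bigwedge}(V^*\otimes\CC^{m'})
\]
by the ideal generated by $\mathcal R^G_+$ vanishes in total degrees greater than $N$. Moreover, $\beta(G,V^m)\leq N+1$ for all $m\geq 1$.
\end{corollary}

\begin{proof}
Let $d>N$. Then $\HH_d(J_W)=0$. By \eqref{eqn-product} and \eqref{eqn-Kd}, the space $V^{*\otimes d}$ is spanned by tensors having some $(f_k)_I$ as a factor. Assigning one of the $m+m'$ copies to each slot and multiplying gives a $W$-equivariant map $V^{*\otimes d}\to\mathcal R_d$. The images of these maps span $\mathcal R_d$. A tensor with a factor $(f_k)_I$ is sent to a multiple of a $W$-invariant of positive degree. This proves the first claim.

In particular, the ideal $((R_m)^G_+)$ contains every form of degree $N+1$. So it is generated by invariants of degree at most $N+1$. By Hilbert's averaging argument, these invariants generate the algebra $R_m^G$.
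\end{proof}

\subsection{A Superlinear Lower Bound in Type $D$} \text{ }

We detect indecomposable invariants by evaluating them on anticommuting vectors. The passage between symmetric and exterior invariants was used for upper bounds by Gandini \cite{Gandini}.

\begin{proposition}\label{prop-lower}
Let $2\leq n\leq2^{k-1}$, and let $\nu$ be the least possible total cardinality of $n$ distinct subsets of $[k]$ of odd size. Then $\beta(D_n,V^\nu)\geq\nu$.
\end{proposition}

\begin{proof}
Call an element of a representation of $B_n$ \emph{negative} if it is fixed by $\mathfrak S_n$ and negated by each single sign change. Every $D_n$-invariant is uniquely the sum of a $B_n$-invariant and a negative element.

\emph{Step 1}: Negative elements of an exterior algebra.

Let $\Lambda$ be the exterior algebra on generators $\theta_{i,s}$, where $i\in[n]$ and $s\in[k]$. The group $B_n$ acts on it through the index $i$. For $Z\subseteq[k]$, let $\theta_{i,Z}$ be the product of the $\theta_{i,s}$ with $s\in Z$, in increasing order. The negative elements of $\Lambda$ are spanned by the sums
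\[
\Theta(Z_1,\dots,Z_n)=\sum_{\omega\in\mathfrak S_n}\theta_{\omega(1),Z_1}\cdots\theta_{\omega(n),Z_n},\qquad\text{all }|Z_i|\text{ odd}.
\]
The $n$ factors anticommute, so this sum vanishes if two of the $Z_i$ agree. If the $Z_i$ are distinct, then so are the monomials, and the sum is nonzero. Hence $\Lambda$ has no nonzero negative element of degree less than $\nu$.

\emph{Step 2}: An indecomposable invariant.

Choose distinct odd sets $Z_1,\dots,Z_n$ of total cardinality $\nu$. Cut $[\nu]$ into consecutive intervals $I_1,\dots,I_n$ with $|I_i|=|Z_i|$. Let $\kappa:[\nu]\to[k]$ map each $I_i$ increasingly onto $Z_i$. The multilinear form
\[
F(v_1,\dots,v_\nu)=\sum_{\omega\in\mathfrak S_n}\prod_{i=1}^n\prod_{j\in I_i}x_{\omega(i)}(v_j)
\]
is negative, and therefore $D_n$-invariant.

For a multilinear form in some of the $v_j$, define its image under $\ev$ by substituting $\theta_{i,\kappa(j)}$ for $x_i(v_j)$, with factors ordered by $j$. The map $\ev$ is $B_n$-equivariant. Up to sign, it is multiplicative on forms in disjoint sets of vectors. By construction $\ev(F)=\Theta(Z_1,\dots,Z_n)\neq0$.

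Suppose that $R_\nu^{D_n}$ were generated in degrees less than $\nu$. Comparing multidegrees, $F$ would be a sum of products $F'F''$ of multilinear $D_n$-invariants in complementary nonempty sets of vectors. Taking negative parts, we may assume that in each product $F'$ is negative and $F''$ is $B_n$-invariant. Since $\deg F'<\nu$, Step 1 gives $\ev(F')=0$. Then $\ev(F)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-noether}]
The upper bound is Corollary \ref{cor-super}, since $D_n$ has $n^2-n$ reflections.

If $n=2^{k-1}$, then Proposition \ref{prop-lower} uses every odd subset of $[k]$. This gives $\nu=k2^{k-2}=\frac n2(\log_2n+1)$.

In general, choose $k$ with $2^{k-2}<n\leq2^{k-1}$ and fix $0<\epsilon<\frac12$. Only $o(2^k)=o(n)$ subsets of $[k]$ have fewer than $(\frac12-\epsilon)k$ elements. So $\nu\geq(n-o(n))(\frac12-\epsilon)k$. Since $k\geq\log_2n$ and $\epsilon$ is arbitrary, the lower bound follows.
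\end{proof}

\end{document}
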